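\documentclass[10pt,letterpaper,journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{cite}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fall}[2]{#1^{\underline{#2}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Rea}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Sign Law for Trigonometric Trinomials and Mockenhaupt's Majorant Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the $L^p$ norm of a trigonometric trinomial with real coefficients
to that of its majorant. Let $r\le s$ be the coprime gaps of the spectrum. For
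$p>2s-2$, every sign change that is not induced by a symmetry produces a defect
with the sign of $\binom{p/2}{r+s}$, whatever the moduli of the coefficients.
The range is optimal: for each $p<2s-2$ that is not an even integer, both signs
occur. The case of equal moduli and $r=1$ is Mockenhaupt's three-term
conjecture, which follows for every exponent with an explicit lower bound on the
defect. The sign law extends to all frequency sets with a single affine
relation. The proof uses no numerical estimates. It writes all resonant Fourier
coefficients as moments of one random variable in the unit disk, built from
uniform points on complex spheres.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $\|\cdot\|_p$ denote the $L^p$ norm, or quasi-norm, for normalized measure
on $\T=\mathbb R/(2\pi\Z)$. If $P$ is a trigonometric polynomial, its majorant
$P^\sharp$ is obtained by replacing each coefficient by its modulus. We study
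the defect
\begin{equation}
 \Delta_p(P)=\|P^\sharp\|_p^p-\|P\|_p^p,\qquad p>0,
 \label{eq:defect}
\end{equation}
which is nonnegative for even integers $p$ by Parseval's identity.
Mockenhaupt's conjecture \cite{Mockenhaupt1996}, in the formulation of
\cite{Krenedits2012}, predicts that three coefficients of modulus one suffice
to make it negative at every other exponent:
\begin{equation}
 \bigl\|1+e^{\ii x}+e^{\ii(k+2)x}\bigr\|_p
 <\bigl\|1+e^{\ii x}-e^{\ii(k+2)x}\bigr\|_p
 \label{eq:conjecture}
\end{equation}
for all integers $k\ge0$ and all $2k<p<2k+2$.

Our result applies to every real trinomial. After shifting, rescaling and
reflecting the spectrum, we may write
\begin{equation}
 P(x)=a_0+a_1e^{\ii rx}+a_2e^{\ii bx},\qquad b=r+s,
 \label{eq:trinomial}
\end{equation}
where $1\le r\le s$ are coprime and $a_0,a_1,a_2$ are nonzero real numbers. If
$a_0^sa_1^ba_2^r>0$, then $\Delta_p(P)=0$ for all $p$, by
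Lemma~\ref{lem:reduction} below. We therefore assume
\begin{equation}
 a_0^s\,a_1^b\,a_2^r<0.
 \label{eq:essential}
\end{equation}

\begin{theorem}
\label{thm:main}
Let $1\le r\le s$ be coprime, let $b=r+s$, and put $q=p/2$.
\begin{enumerate}
\item[(i)] If $p>2s-2$, then every trinomial~\eqref{eq:trinomial}
satisfying~\eqref{eq:essential} has
\begin{equation}
 \sgn\Delta_p(P)=\sgn\binom{q}{b}.
 \label{eq:sign-law}
\end{equation}
\item[(ii)] If $0<p<2s-2$ and $p$ is not an even integer, then $\Delta_p(P)$
takes both signs as $P$ ranges over these trinomials.
\end{enumerate}
In particular, \eqref{eq:conjecture} holds for every $k\ge0$. For $2k<p<2k+2$,
the $p$th powers of its two sides differ by at least
\begin{equation}
 \frac9{32}\,\left|\binom{q}{k+2}\right|\binom{q}{k+1}.
 \label{eq:explicit}
\end{equation}
\end{theorem}

Corollary~\ref{cor:circuits} extends part~(i) to any number of terms and
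variables, provided that the frequencies satisfy only one affine relation.

The majorant problem goes back to Hardy and Littlewood, who found a trinomial
with negative defect at $p=3$ \cite{HardyLittlewood1935}. Boas obtained
counterexamples at the other non-even exponents $p>2$ by a binomial expansion
with small coefficients \cite{Boas1962}, and Bachelis showed that the majorant
inequality cannot be restored by a constant factor \cite{Bachelis1973}.
Gressman, Guo, Pierce, Roos, and Yung used small coefficients to produce
intervals of exponents with negative defect for affinely dependent frequency
sets in any dimension \cite{GGPRY2023}. At $p=\infty$, the dependence of the
norm of a trinomial on its phases was analyzed by Neuwirth \cite{Neuwirth2008}.

Coefficients of equal modulus are harder to handle, because no term dominates
and the binomial expansion is unavailable. Montgomery conjectured that
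counterexamples with coefficients $\pm1$ exist nonetheless
\cite{Montgomery1994}. Mockenhaupt and Schlag confirmed this with four terms
\cite{MockenhauptSchlag2009}. A three-term example at $p=3$ underlies the
construction of Green and Ruzsa \cite{GreenRuzsa2004}. Krenedits
proved~\eqref{eq:conjecture} for $0\le k\le5$, using numerical integration with
rigorous error bounds \cite{Krenedits2012,Krenedits2013,Krenedits2012b}.

These are the cases of~\eqref{eq:conjecture} for which we can cite a proof, and
we do not exclude that this special inequality has been established more
recently by other means. Theorem~\ref{thm:main} goes beyond it in three
respects: the moduli are arbitrary, the gaps are arbitrary, and the exponents at
which the sign is independent of the moduli are determined exactly. The theorem
concerns real coefficients. We make no claim about intermediate complex phases.

Two classical devices enter the proof. The first is Kluyver's description of
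planar random walks by products of Bessel functions \cite{Kluyver1906}. The
second is the interpretation of such products through sums of uniform vectors on
higher-dimensional spheres, as in
\cite{KonigKwapien2001,BorweinStraubVignat2016}. The step we add is a single
polynomial weight that accounts for all harmonics simultaneously.

\noindent\textbf{\textit{Proof strategy.}}\
The norm of $P$ depends on the phases of the coefficients through one angle, and
the defect is four times the sum of the odd Fourier coefficients $c_j$ in that
angle. We replace the three unit phases by independent uniform points on spheres
of dimensions $2s+1$, $2b+1$ and $2r+1$. Projecting them to $\C^{r+1}$ and
adding gives a random vector $U$. A product of Hermitian inner products gives a
random number $\xi$ with $|\xi|\le1$, and
\[
 c_j=\text{const}\cdot\binom qb\binom qs\,
 \E\bigl[\xi^{j-1}|U|^{p-2b}\bigr]
\]
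with a positive constant that does not depend on $j$.

The expectation converges when $p-2b>-(2r+2)$, which is the condition $p>2s-2$.
The odd harmonics then sum to the kernel $1/(1-\xi^2)$, whose real part is at
least $1/2$. Hence the first harmonic determines the sign, and no tail estimate
is needed. Below the threshold, we let one coefficient tend to zero and show
that the resulting hypergeometric function changes sign.

\section{The Spherical Calculation}
\label{sec:spherical}

We work with a general relation, since this costs nothing. Let
$m=(m_0,\dots,m_L)$, $L\ge2$, be a vector of nonzero integers with sum zero and
greatest common divisor one. Put
\begin{equation}
 n_i=|m_i|,\qquad b=\frac12\sum_in_i,\qquad r=\min_in_i.
 \label{eq:parameters}
\end{equation}
Two entries of $m$ have the same sign, so $b\ge2r$. The
trinomial~\eqref{eq:trinomial} corresponds to $m=(s,-b,r)$.

Fix $\rho_0,\dots,\rho_L>0$ and set $W(\theta)=\sum_i\rho_ie^{\ii\theta_i}$ on
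$\T^{L+1}$. For a continuous function $F$ and $j\in\Z$, define
\begin{equation}
 c_j[F]=\int_{\T^{L+1}}F\bigl(|W(\theta)|^2\bigr)
 e^{-\ii j\,m\cdot\theta}\dd\theta,
 \label{eq:coefficients}
\end{equation}
where all tori carry normalized measure. We write $c_j(q)$ for $c_j[F]$ with
$F(y)=y^q$. Since $|W|$ is even, $c_j(q)=c_{-j}(q)$ is real for $q>0$.

Let $\langle x,y\rangle=\sum_\nu x_\nu\overline{y_\nu}$ and
$\fall qn=q(q-1)\cdots(q-n+1)$. We use the modified Bessel functions in the form
\begin{equation}
 \begin{aligned}
 B_n(z)&=\sum_{k\ge0}\frac{z^{n+2k}}{k!\,(n+k)!}\\
 &=\int_\T e^{2z\cos\theta}e^{\pm\ii n\theta}\dd\theta,
 \qquad n\ge0.
 \end{aligned}
 \label{eq:bessel}
\end{equation}

\begin{lemma}[Holomorphic weights on a sphere]
\label{lem:sphere}
Let $X$ be uniform on the unit sphere of $\C^{n+1}$. Let $H$ be a homogeneous
holomorphic polynomial of degree $l$, or the complex conjugate of one. For every
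unit vector $\omega$ and every $z>0$,
\begin{equation}
 \E\bigl[H(X)e^{2z\Rea\langle X,\omega\rangle}\bigr]
 =n!\,z^{-n}B_{n+l}(z)\,H(\omega).
 \label{eq:sphere}
\end{equation}
\end{lemma}

\begin{proof}
By conjugation, it suffices to treat holomorphic $H$. The monomials $X^\alpha$
are orthogonal, with $\E|X^\alpha|^2=n!\,\alpha!/(n+|\alpha|)!$
\cite[Sec.~1.4]{Rudin1980}. Consequently, if $G$ is holomorphic and homogeneous
of degree $N$, then
\[
 \E\bigl[G(X)\langle\omega,X\rangle^{N}\bigr]
 =\frac{n!\,N!}{(n+N)!}\,G(\omega),
\]
and the expectation vanishes for every other power of $\langle\omega,X\rangle$.
Expand
\[
 e^{2z\Rea\langle X,\omega\rangle}
 =\sum_{k,k'\ge0}\frac{z^{k+k'}}{k!\,k'!}
 \langle X,\omega\rangle^k\langle\omega,X\rangle^{k'}
\]
and take $G(X)=H(X)\langle X,\omega\rangle^k$. Only $k'=l+k$ contributes, and
$G(\omega)=H(\omega)$. The expectation in~\eqref{eq:sphere} is therefore
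\[
 H(\omega)\sum_{k\ge0}\frac{n!\,z^{l+2k}}{k!\,(n+l+k)!}.
 \qedhere
\]
\end{proof}

Let $X_0,\dots,X_L$ be independent, with $X_i$ uniform on the unit sphere of
$\C^{n_i+1}$. Let $Y_i\in\C^{r+1}$ consist of the first $r+1$ coordinates of
$X_i$.

The positive entries of $m$ sum to $b$, and the negative entries sum to $-b$.
We can thus choose integers $e_{ih}\ge0$, indexed by the pairs with $m_i>0>m_h$,
such that $\sum_he_{ih}=n_i$ and $\sum_ie_{ih}=n_h$. Define
\begin{equation}
 \begin{gathered}
 U=\sum_i\rho_iY_i,\qquad
 \xi=\prod_{m_i>0>m_h}\langle Y_i,Y_h\rangle^{e_{ih}},\\
 \kappa=r!\prod_i\frac{\rho_i^{n_i}}{n_i!}.
 \end{gathered}
 \label{eq:U-xi}
\end{equation}
Since $|Y_i|\le1$, we have $|\xi|\le1$ and $|U|\le R:=\sum_i\rho_i$.

\begin{lemma}[Lifting identity]
\label{lem:lifting}
For every $q>b-r-1$, the expectation $\E|U|^{2q-2b}$ is finite and positive.
Moreover, for every $j\ge1$,
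\begin{equation}
 c_j(q)=\kappa\,\fall qb\,\fall q{b-r}\;
 \E\bigl[\xi^{j-1}|U|^{2q-2b}\bigr].
 \label{eq:lifting}
\end{equation}
\end{lemma}

\begin{proof}
We prove the identity first for integer powers, then for smooth functions, and
finally in the full range.

\textbf{\textit{Integer powers.}}
By~\eqref{eq:bessel},
\[
 \int_{\T^{L+1}}e^{2z\Rea W(\theta)}e^{-\ii j\,m\cdot\theta}\dd\theta
 =\prod_iB_{jn_i}(\rho_iz).
\]
Adding the same angle to all $\theta_i$ does not change $m\cdot\theta$.
Averaging over this angle replaces $e^{2z\Rea W}$ by $B_0(z|W|)$. Hence
\begin{equation}
 \sum_{N\ge0}\frac{z^{2N}}{(N!)^2}\,c_j[y^N]
 =\prod_iB_{jn_i}(\rho_iz).
 \label{eq:torus-side}
\end{equation}

Now let $\omega$ be a unit vector of $\C^{r+1}$, viewed also as an element of
each $\C^{n_i+1}$. As a function of $X_i$, the weight $\xi^{j-1}$ is homogeneous
of degree $(j-1)n_i$. It is holomorphic if $m_i>0$ and antiholomorphic if
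$m_i<0$. Apply Lemma~\ref{lem:sphere} to $X_0,\dots,X_L$ in turn. Each
application replaces one variable by $\omega$, and $\xi=1$ once all variables
have been replaced. This gives
\[
 \E\bigl[\xi^{j-1}e^{2z\Rea\langle U,\omega\rangle}\bigr]
 =\prod_i\frac{n_i!}{(\rho_iz)^{n_i}}\,B_{jn_i}(\rho_iz).
\]
The right side does not depend on $\omega$. Average over the unit sphere of
$\C^{r+1}$, using Lemma~\ref{lem:sphere} with $n=r$ and $l=0$. Since
$\sum_in_i=2b$, we obtain
\begin{equation}
 \prod_iB_{jn_i}(\rho_iz)
 =\kappa\sum_{k\ge0}\frac{z^{2b+2k}}{k!\,(r+k)!}\,
 \E\bigl[\xi^{j-1}|U|^{2k}\bigr].
 \label{eq:sphere-side}
\end{equation}
Compare the coefficients in~\eqref{eq:torus-side} and~\eqref{eq:sphere-side}.
For $N<b$ we find $c_j[y^N]=0$. For $N\ge b$ we find~\eqref{eq:lifting} with
$q=N$, because
\[
 \frac{(N!)^2}{(N-b)!\,(N-b+r)!}=\fall Nb\,\fall N{b-r}.
\]

\textbf{\textit{Smooth functions.}}
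The differential operator
\[
 \cD=\partial_y^{\,b}\,y^{b-r}\,\partial_y^{\,b-r}
\]
satisfies $\cD y^q=\fall qb\,\fall q{b-r}\,y^{q-b}$. The preceding step
therefore shows that
\begin{equation}
 c_j[F]=\kappa\,\E\bigl[\xi^{j-1}(\cD F)(|U|^2)\bigr]
 \label{eq:operator-form}
\end{equation}
for every polynomial $F$. Both sides are continuous in
$F\in C^{2b-r}[0,R^2]$, and polynomials are dense in this space. Taking
$F(y)=y^q$ proves~\eqref{eq:lifting} for all real $q>2b-r$.

\textbf{\textit{Analytic continuation.}}
The vector $U$ has a bounded density on $\C^{r+1}$. Indeed, if $n_i>r$ for some
$i$, as is always the case for a trinomial, then $Y_i$ has a density
proportional to $(1-|y|^2)^{n_i-r-1}$ on the unit ball. Otherwise all $n_i$
equal one, so $U$ is a sum of at least four independent vectors uniform on
spheres of $\mathbb R^4$. Each has characteristic function $O(|t|^{-3/2})$, and
the product is integrable on $\mathbb R^4$.

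The real dimension of $\C^{r+1}$ is $2r+2$, and $U$ is bounded. Thus
$\E|U|^{2q-2b}$ is finite for $q>b-r-1$, and the right side
of~\eqref{eq:lifting} is holomorphic on the half-plane $\Rea q>b-r-1$. The left
side is holomorphic for $\Rea q>0$, and $b-r-1\ge0$. The identity theorem
completes the proof.
\end{proof}

\section{Summation of the Harmonics and Proof of the Theorem}
\label{sec:summation}

We now relate the coefficients $c_j(q)$ to the defect. Let
$\lambda_0,\dots,\lambda_L\in\Z^d$. An \emph{affine relation} among them is a
vector $k\in\Z^{L+1}$ with $\sum_ik_i=0$ and $\sum_ik_i\lambda_i=0$. The
definition~\eqref{eq:defect} applies on $\T^d$ without change.

\begin{lemma}[Reduction to one angle]
\label{lem:reduction}
Suppose that the affine relations among $\lambda_0,\dots,\lambda_L$ are exactly
the integer multiples of $m$. Let $P(x)=\sum_ia_ie^{\ii\lambda_i\cdot x}$ with
$a_i=\pm\rho_i$, and let $p=2q>0$. If $\prod_ia_i^{n_i}>0$, then
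$\Delta_p(P)=0$. If $\prod_ia_i^{n_i}<0$, then
\begin{equation}
 \Delta_p(P)=4\lim_{\tau\uparrow1}
 \sum_{j\ge1,\ j\ \mathrm{odd}}\tau^jc_j(q).
 \label{eq:abel}
\end{equation}
\end{lemma}

\begin{proof}
For $G\in C(\T^{L+1})$, define
\[
 (AG)(\alpha)=\int_{\T^d}\int_\T
 G\bigl((\alpha_i+\beta+\lambda_i\cdot x)_{i=0}^L\bigr)\dd\beta\dd x.
\]
The operator $A$ is a contraction in the uniform norm. It fixes the characters
$e^{\ii j\,m\cdot\alpha}$ and annihilates all other characters. Uniform
approximation by trigonometric polynomials gives
$(AG)(\alpha)=M(m\cdot\alpha)$, where $M\in C(\T)$ has Fourier coefficients
$\widehat M(j)=\widehat G(jm)$.

Take $G=|W|^p$, so that $\widehat M(j)=c_j(q)$. If $a_i=\rho_ie^{\ii\alpha_i}$
with $\alpha_i\in\{0,\pi\}$, then
\[
 \|P\|_p^p=M(m\cdot\alpha),\qquad \|P^\sharp\|_p^p=M(0).
\]
Modulo $2\pi$, the angle $m\cdot\alpha$ is $0$ when $\prod_ia_i^{n_i}>0$, and
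it is $\pi$ otherwise. In the second case $\Delta_p(P)=M(0)-M(\pi)$.
Formula~\eqref{eq:abel} follows because the Poisson means of the continuous
function $M$ converge to $M$.
\end{proof}

The lifting identity turns this series into a geometric one.

\begin{lemma}[Sign of the odd part]
\label{lem:sign}
In the setting of Lemma~\ref{lem:reduction}, suppose that $\prod_ia_i^{n_i}<0$
and $q>b-r-1$. Then $\sgn\Delta_p(P)=\sgn\binom qb$, and
\begin{equation}
 |\Delta_p(P)|\ge2\kappa\,\bigl|\fall qb\bigr|\,\fall q{b-r}\;
 \E|U|^{2q-2b}.
 \label{eq:lower-bound}
\end{equation}
\end{lemma}

\begin{proof}
Let $0<\tau<1$. Since $|\xi|\le1$, we may sum~\eqref{eq:lifting} under the
expectation. Taking real parts gives
\[
 \sum_{j\ge1,\ j\ \mathrm{odd}}\tau^jc_j(q)
 =\tau\kappa\,\fall qb\,\fall q{b-r}\;
 \E\left[|U|^{2q-2b}\Rea\frac1{1-\tau^2\xi^2}\right].
\]
For $|w|<1$,
\[
 \Rea\frac1{1-w}=\frac12+\frac{1-|w|^2}{2|1-w|^2}\ge\frac12.
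\]
Also $\fall q{b-r}>0$, because $q>b-r-1$. If $\fall qb=0$, the series vanishes.
Otherwise its quotient by $\fall qb$ is at least
\[
 \frac\tau2\,\kappa\,\fall q{b-r}\;\E|U|^{2q-2b}>0.
\]
Let $\tau\uparrow1$ and apply~\eqref{eq:abel}.
\end{proof}

It remains to examine the exponents below the threshold. We return to the
trinomial relation $m=(s,-b,r)$, and write $(u)_l=u(u+1)\cdots(u+l-1)$.

\begin{lemma}[One small coefficient]
\label{lem:small}
Fix $q>0$ and $0<\rho<1$. Let $P$ satisfy~\eqref{eq:trinomial}
and~\eqref{eq:essential}, with $(|a_0|,|a_1|,|a_2|)=(\varepsilon,1,\rho)$. As
$\varepsilon\downarrow0$,
\begin{equation}
 \Delta_{2q}(P)=\frac{4\,\fall qb}{s!\,r!}\,
 \rho^r\,\Phi(\rho^2)\,\varepsilon^s+O(\varepsilon^{s+1}),
 \label{eq:small}
\end{equation}
where
\[
 \Phi(x)=\sum_{l\ge0}\frac{(b-q)_l\,(-q)_l}{(r+1)_l\,l!}\,x^l.
\]
If $q<s-1$, then $\Phi$ takes both signs on $(0,1)$.
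\end{lemma}

\begin{proof}
Put $u=\varepsilon e^{\ii(\theta_0-\theta_1)}$ and
$v=\rho e^{\ii(\theta_2-\theta_1)}$. Then
\[
 |W|^{2q}=(1+u+v)^q(1+\bar u+\bar v)^q.
\]
For $\varepsilon+\rho<1$, the expansion
\[
 (1+u+v)^q=\sum_{k,l\ge0}\frac{\fall q{k+l}}{k!\,l!}\,u^kv^l
\]
converges absolutely. Since
$m\cdot\theta=s(\theta_0-\theta_1)+r(\theta_2-\theta_1)$, it gives
\[
 c_j(q)=\sum_{k,l\ge0}
 \frac{\fall q{jb+k+l}\;\fall q{k+l}\;\varepsilon^{js+2k}\rho^{jr+2l}}
 {(js+k)!\,(jr+l)!\,k!\,l!}.
\]
These series are absolutely summable over $j\ge1$ at any fixed
$\varepsilon_0\in(0,1-\rho)$. Every term with $(j,k)\ne(1,0)$ has degree at
least $s+1$ in $\varepsilon$, so together these terms contribute
$O(\varepsilon^{s+1})$. For the remaining terms, use
\[
 \fall q{b+l}\;\fall ql=\fall qb\,(b-q)_l\,(-q)_l.
\]
Together with~\eqref{eq:abel}, this proves~\eqref{eq:small}.

Suppose now that $\delta:=s-1-q>0$. Then $r+1+\delta=b-q$, and the beta integral
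gives
\[
 \int_0^1x^{r+l}(1-x)^{\delta-1}\dd x
 =C\,\frac{(r+1)_l}{(b-q)_l},
 \qquad C=\frac{r!\,\Gamma(\delta)}{\Gamma(b-q)}.
\]
Consequently,
\[
 \int_0^1x^r(1-x)^{\delta-1}\Phi(x)\dd x
 =C\sum_{l\ge0}\frac{(-q)_l}{l!}=0.
\]
The last sum is the binomial series of $(1-1)^q$. It converges absolutely
because $q>0$, which also justifies the termwise integration. Since
$\Phi(0)=1$, the function $\Phi$ takes both signs on $(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An affine relation among the frequencies $0,r,b$ satisfies $rk_1+bk_2=0$. Since
$r$ and $b$ are coprime, it is an integer multiple of $m=(s,-b,r)$. For this
vector, the parameters in~\eqref{eq:parameters} agree with those of the theorem,
and $b-r-1=s-1$. Part~(i) is therefore Lemma~\ref{lem:sign}.

In part~(ii), $q$ is not an integer, so $\fall qb\ne0$. By
Lemma~\ref{lem:small}, we can choose $\rho\in(0,1)$ so that the leading
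coefficient in~\eqref{eq:small} has either prescribed sign. Signs
satisfying~\eqref{eq:essential} exist, because at least one of $r,s$ is odd. A
sufficiently small $\varepsilon$ gives the required trinomial.

For~\eqref{eq:conjecture}, take $r=1$, $s=k+1$ and $(a_0,a_1,a_2)=(1,1,-1)$.
If $k<q<k+1$, then $q>s-1$, and exactly one factor of $\fall q{k+2}$ is
negative. Hence $\Delta_p(P)<0$. In this case
\[
 \kappa\,\bigl|\fall qb\bigr|\,\fall q{b-r}
 =\left|\binom q{k+2}\right|\binom q{k+1}.
\]
The vectors $Y_i$ are independent and centered, with $\E|Y_i|^2=2/(n_i+1)$. Thus
\[
 \E|U|^2=\frac2{k+2}+\frac2{k+3}+1\le\frac83.
\]
Since $-2<q-b<-1$, Jensen's inequality gives
\[
 \E|U|^{2q-2b}\ge(8/3)^{q-b}\ge\frac9{64}.
\]
Substitution in~\eqref{eq:lower-bound} proves~\eqref{eq:explicit}.
\end{proof}

Lemmas~\ref{lem:lifting}--\ref{lem:sign} place no restriction on the number of
terms or variables. They give the following sign law in the multidimensional
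setting of \cite{GGPRY2023}, with no smallness assumption on the coefficients.

\begin{corollary}[One affine relation]
\label{cor:circuits}
Let $\lambda_0,\dots,\lambda_L\in\Z^d$, $L\ge2$, and suppose that their affine
relations are the integer multiples of a vector $m$ with no zero entry. Put
$b=\frac12\sum_i|m_i|$ and $r=\min_i|m_i|$. Let
$P(x)=\sum_ia_ie^{\ii\lambda_i\cdot x}$ have real coefficients with
$\prod_ia_i^{|m_i|}<0$. Then
\[
 \sgn\Delta_p(P)=\sgn\binom{p/2}{b}
 \qquad\text{for all }p>2(b-r-1).
\]
In particular, the majorant has strictly smaller norm than $P$ throughout
$2b-4<p<2b-2$.
\end{corollary}

\begin{proof}
Dividing an affine relation by a common factor of its entries gives another
affine relation, so the entries of $m$ have greatest common divisor one.
Lemma~\ref{lem:sign} applies and gives the first assertion. The interval
$2b-4<p<2b-2$ lies in the admissible range because $r\ge1$. On this interval
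exactly one factor of $\fall{(p/2)}{b}$ is negative.
\end{proof}

\noindent\textbf{Disclosure on the use of generative AI.}
This manuscript, including its proofs, was produced by an AI system. It has not
been independently refereed.

\end{document}
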